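\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\LL{\mathcal L}
\newcommand\wt{\widetilde}

\title{3-bridge spheres of arborescent links via Conway spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Jang's isotopy classification of the 3-bridge spheres of the non-Montesinos 3-bridge arborescent links. The spheres are found directly in $S^3$. Each one can be made to meet an essential Conway sphere in at most two loops, and it then bounds a neighborhood of two rational tangles joined by an arc of the link. The proof uses no classification of Heegaard splittings, no mapping class groups and no orbifold theorem.
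\end{abstract}

\section{Introduction}\label{intro}

A \emph{3-bridge sphere} of a link $L\subset S^3$ is a sphere which splits $(S^3,L)$ into two trivial tangles of three strings each. All isotopies and regular neighborhoods in this paper are those of the pair $(S^3,L)$. Jang \cite{J1} determined the arborescent links of bridge number three. Apart from Montesinos links they form three families, and in \cite{J2} she classified the 3-bridge spheres of the links in these families. Our purpose is to give a simpler proof of that classification.

We first describe the links. For tangles with four endpoints, $X+Y$ is obtained by placing $X$ to the west of $Y$, and $X^\perp$ is $X$ turned through a right angle. A rational number also denotes the rational tangle of that slope, so that $1/\alpha$ is a vertical column of half twists. The \emph{horizontal} loop on the boundary of a tangle separates north from south, and the \emph{vertical} loop separates west from east. Let $L(T_1,T_2)$ be the numerator closure of $T_1^\perp+T_2$. We regard $S^3$ as the union of $T_1$ and $T_2$ along a sphere $C$, on which the vertical loop of each tangle is the horizontal loop of the other. The three families are
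\begin{align*}
\LL_1&:\quad L(r_1+r_1',\ r_2+r_2'),\\
\LL_2&:\quad L\bigl(r_1+r_1',\ 1/\alpha_0+(r_2+r_2')^\perp\bigr),\\
\LL_3&:\quad L\bigl(r_1+r_2+r_3,\ 1/2+(-n/(2n+1))\bigr).
\end{align*}
Here $r_i,r_i'\in\Q\setminus\Z$, and $\alpha_0,n$ are integers with $|\alpha_0|>1$ and $|2n+1|>1$.

\begin{notation}
As in \cite{J1,J2}, we write $(r,r')\sim(s,s')$ if $r+r'=s+s'$ and the two pairs agree modulo $\Z$, up to order. Thus, up to order, the two sums of tangles differ by moving half twists from one summand to the other. Let $\alpha,\alpha'>1$ be the denominators of $r,r'$. We call the tangle $r+r'$
\begin{itemize}
\item \emph{pretzel} if $(r,r')\sim(\varepsilon/\alpha,\varepsilon'/\alpha')$ for some $\varepsilon,\varepsilon'\in\{\pm1\}$;
\item \emph{clasped} if $(r,r')\sim(1/2,-n/(2n+1))$ for some $n$ with $|2n+1|>1$.
\end{itemize}
In a clasped tangle, one string lies entirely in the summand with denominator $2$. We call it the \emph{clasp string}.
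\end{notation}

For a rational tangle $R$, let $R^\circ$ be $R$ with a collar of its boundary removed. The \emph{marked balls} of $L$ are the balls $R^\circ$ of the summands $r_i,r_i'$. Suppose that a subarc $e$ of $L$ joins two marked balls and meets them only in its endpoints. We write $S(e)$ for the boundary of a regular neighborhood of the union of $e$ and these two balls. All the spheres of the classification have this form.
\begin{itemize}
\item For $L\in\LL_1$, four arcs run directly across $C$ from a marked ball of $T_1$ to one of $T_2$. The arc from $r_1$ to $r_2$ gives $S_1$, and the arc from $r_1$ to $r_2'$ gives $S_2$. If $T_1$ is clasped, its clasp string, prolonged to the marked balls of $T_2$, gives $S_3$. If $T_2$ is clasped, its clasp string gives $S_4$ in the same way.
\item For $L\in\LL_2$, either of the two arcs added in the numerator closure gives $S_0$.
\item For $L\in\LL_3$, the clasp string of $T_2$, prolonged to the marked balls $r_1$ and $r_3$, gives $S_0$.
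\end{itemize}

The classification consists of the following two theorems, both due to Jang \cite{J2}.

\begin{theorem}\label{thm-list}
The spheres just described are 3-bridge spheres, and the following hold.
\begin{itemize}
\item[\rm(i)] Every 3-bridge sphere of a link in $\LL_1$ is isotopic to one of those among $S_1,S_2,S_3,S_4$ which are defined for that link.
\item[\rm(ii)] Every 3-bridge sphere of a link in $\LL_2\cup\LL_3$ is isotopic to $S_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-dist}
Let $L\in\LL_1$. The spheres $S_1$ and $S_2$ are isotopic exactly when $T_1$ or $T_2$ is pretzel. No other two of $S_1,S_2,S_3,S_4$ are isotopic.
\end{theorem}

Hence the number of isotopy classes of 3-bridge spheres of $L\in\LL_1$ is as follows.
\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
number of clasped tangles among $T_1,T_2$ & 0 & 1 & 2\\ \hline\hline
$T_1$ or $T_2$ is pretzel & 1 & 2 & 3\\ \hline
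neither is pretzel & 2 & 3 & 4\\ \hline
\end{tabular}
\end{center}

We now compare the two proofs. In \cite{J2} the problem is transferred to the double branched covering by a refinement of a theorem of Birman and Hilden \cite{BH}, which rests on \cite{BZ} and the orbifold theorem. The genus-2 Heegaard surfaces are then listed using Kobayashi \cite{K}, Morimoto \cite{Mor} and \cite{J1}, and their involutions are compared in mapping class groups. One subfamily of non-simple links needs a separate argument.

Here we isotope the spheres in $S^3$ itself. The advantage is that an isotopy of $T_1$ or $T_2$ fixes the four points of $L\cap C$ and can be tapered off near $C$. So the twists along the covering torus, which must be controlled in \cite{J2}, never arise. The non-simple links need no special treatment. Besides standard facts on tangles, handlebodies and amalgamated products, we use only two theorems of Schubert on bridge numbers. We do not treat the further results of \cite{J2} on Montesinos links.

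Several ideas come from earlier work. The two positions in Proposition~\ref{prop-normal} are the quotient forms of positions found by Kobayashi \cite{K} for tori in genus-2 manifolds, and essential Conway spheres of 3-bridge links were characterized by Ozawa \cite{O}. We prove what we need directly. The labelling of sweep-outs follows \cite{RS,BS}, and a height function on a spanning disk is also used in \cite{J2}. To distinguish the spheres we keep the commutator invariant of \cite{BCZ,J2}, including the comparison of word lengths $4$ and $8$ made in \cite{J2}, but we shorten the calculation.

Section~\ref{sec-tangles} collects facts on tangles. In Section~\ref{sec-normal} we put a 3-bridge sphere in a standard position with respect to $C$. Theorem~\ref{thm-list} is proved in Section~\ref{sec-list}, except for one lemma, which is proved in Section~\ref{sec-one}. Theorem~\ref{thm-dist} is proved in Section~\ref{sec-dist}.

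\section{Tangles and their double branched coverings}\label{sec-tangles}

Fix $L\in\LL_1\cup\LL_2\cup\LL_3$, and let $M$ be the double covering of $S^3$ branched over $L$. A tilde denotes the preimage in $M$. If a loop $c$ has two lifts, $\tilde c$ denotes either one.

The \emph{punctures} of a surface are its intersections with $L$. Every mod $2$ cycle of dimension two has an even number of punctures; we refer to this as \emph{parity}. A \emph{c-disk} is a disk with at most one puncture, and a loop on a surface is \emph{essential} if it bounds no c-disk there. A ball is \emph{elementary} if it misses $L$ or meets $L$ in one trivial arc. A surface is \emph{injective} in a tangle if each component of its preimage is $\pi_1$-injective in the preimage of the tangle. In particular c-disks are injective.

Let $T=r_1+\dots+r_k$ be a \emph{Montesinos tangle}, with $k\in\{2,3\}$ and $r_i=\beta_i/\alpha_i\notin\Z$. Then $\wt T$ is a Seifert fibered space over a disk \cite{Mon}, its boundary is incompressible, and
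\begin{equation}\label{eq-pres}
\pi_1(\wt T)=\langle x_1,\dots,x_k,h\mid [x_i,h],\ x_i^{\alpha_i}h^{\beta_i}\rangle .
\end{equation}
The vertical loop lifts to the fiber $h$, the horizontal loop lifts to $x_1\cdots x_k$, and the $i$-th summand lifts to a solid torus with group $\langle x_i,h\rangle$. The quotient by $\langle h\rangle$ is $\Z_{\alpha_1}*\dots*\Z_{\alpha_k}$. So the center is $\langle h\rangle$, and the rank is at least $k$ by Grushko's theorem.

For $L\in\LL_2$, write $T_2=1/\alpha_0+Y$. Then $\wt T_2$ is the union of $\wt Y$ and a cable space, so its boundary is incompressible. Its group is the amalgam of $\pi_1(\wt Y)$ and an infinite cyclic group along a proper subgroup $\langle q\rangle$, where $q$ lifts the horizontal loop of $r_2+r_2'$. The center is therefore $\langle q\rangle\cap\langle h\rangle=1$. It follows that the incompressible torus $\partial\wt Y$ is not boundary-parallel in $\wt T_2$.

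In all cases $\wt C$ is an incompressible torus in $M$. Hence no essential loop of $C$ bounds a c-disk in $S^3$, and $C$ does not lie in a trivial tangle.

\begin{lemma}\label{lem-pieces}
Let $B$ be a trivial tangle.
\begin{itemize}
\item[\rm(1)] Cut $B$, once or repeatedly, along injective surfaces. A resulting ball is elementary if its boundary has at most two punctures, and rational if it has four. In particular, a c-disk in $B$ whose boundary is inessential in $\partial B$ is parallel into $\partial B$.
\item[\rm(2)] If the boundary of an injective unpunctured annulus $A\subset B$ bounds an unpunctured annulus $A'\subset\partial B$, then $A$ is parallel to $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The preimages of the pieces are irreducible and have free fundamental groups, so they are handlebodies. A 1-string tangle covered by a ball is trivial \cite{W}, and a 2-string tangle covered by a solid torus is rational \cite{L}.

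(2) The region bounded by $A\cup A'$ misses $L$, and its group injects into the free group $\pi_1(B\setminus L)$. So it is a solid torus. A component of $\partial A$ bounds a disk in $\partial B$ outside this solid torus, and hence is a longitude.
\end{proof}

An \emph{end} of a tangle is a rational tangle $R$ cut off by a twice-punctured disk $D$. It is a \emph{product} if $R\cong D\times I$. Equivalently, the slope of $c=\partial D$ has distance one from that of $R$; equivalently, $\tilde c$ generates $\pi_1(\wt R)$.

\begin{lemma}\label{lem-rank}
If a tangle $B$ has $k$ ends with disjoint interiors, none of which is a product, then $\pi_1(\wt B)$ has rank at least $k$. So $k\le1$ if $B$ is rational, and $k\le2$ if $B$ is a trivial 3-string tangle.
\end{lemma}

\begin{proof}
Shrink the ends to make them disjoint, and collapse the connected preimage of their complement to a point. This maps $\pi_1(\wt B)$ onto a free product of $k$ nontrivial cyclic groups. Apply Grushko's theorem.
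\end{proof}

\begin{lemma}\label{lem-vertical}
Let $T$ be a Montesinos tangle or the tangle $1/\alpha_0+Y$ above. Let $\mathcal D$ consist of one or two disjoint twice-punctured disks with boundaries essential in $\partial T$. Suppose that $\mathcal D$ cuts $T$ into rational tangles, and that the two outer ones are not products. Then $T$ is a Montesinos tangle, $\partial\mathcal D$ is vertical, and an isotopy of $T$ carries the outer pieces onto the first and last summands, up to collars. If $\mathcal D$ is a single disk, then $T$ has two summands.
\end{lemma}

\begin{proof}
The space $\wt T$ is a row of solid tori glued along annuli with parallel cores. So a lift of a component of $\partial\mathcal D$ is central in $\pi_1(\wt T)$. Hence $T$ is a Montesinos tangle and $\partial\mathcal D$ is vertical. No disk of $\mathcal D$ is parallel into $\partial T$: each of its sides contains an outer piece, so the group of that side is not generated by the lifted boundary loop.

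Let $\mathcal P$ be the union of the disks between consecutive summands. Make $\partial\mathcal D$ disjoint from $\partial\mathcal P$, and minimize $|\mathcal D\cap\mathcal P|$. Both surfaces are injective, so by Lemma~\ref{lem-pieces}(1) all loops of intersection are essential in both. Suppose there is one. The annulus $A\subset\mathcal D$ between a boundary loop and the nearest loop of intersection lies in a summand. By Lemma~\ref{lem-pieces}(2) it is parallel to the union of an annulus in $\partial T$ and a boundary collar of a disk of $\mathcal P$. Pushing this collar across $A$ reduces the intersection, a contradiction.

So each disk of $\mathcal D$ lies in a summand. By Lemmas~\ref{lem-pieces} and~\ref{lem-rank} it cuts a product from that summand, and hence is parallel to a disk of $\mathcal P$. A sum of two or more summands is not rational, and the conclusion follows.
\end{proof}

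\section{3-bridge spheres and Conway spheres}\label{sec-normal}

Let $S$ be a 3-bridge sphere of $L$, with sides $B_-$ and $B_+$.

\begin{lemma}\label{lem-strong}
There are no disjoint essential loops of $S$ which bound c-disks in $B_-$ and $B_+$, respectively.
\end{lemma}

\begin{proof}
Two such loops are both disjoint from a loop $\sigma$ with three punctures on each side. Each of them is either parallel to $\sigma$, or encloses two punctures and bounds an unpunctured disk. In either case $\sigma$ bounds a once-punctured disk on the same side of $S$. So the separating loop $\wt\sigma$ of the genus-2 Heegaard surface $\wt S$ bounds disks on both sides, and $\pi_1(M)$ is a free product of two cyclic groups. Such a group contains no $\Z^2$.
\end{proof}

\begin{lemma}\label{lem-sweep}
After an isotopy, $S\cap C$ is nonempty and each of its loops is essential in both $S$ and $C$.
\end{lemma}

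\begin{proof}
Each $B_\pm$ is a regular neighborhood of a tripod with one foot on each string. The complement of the two tripods is swept out by copies $S_t$ $(-1<t<1)$ of $S$. Put $C$ in general position, so that its tangencies and punctures occur at distinct \emph{singular} levels. Call a regular level $t$ \emph{clean} if every loop of $S_t\cap C$ which is inessential in $C$ is also inessential in $S_t$. We make three observations.
\begin{itemize}
\item[(a)] At a clean level the inessential loops can be removed by an isotopy, innermost ones in $C$ first, by Lemma~\ref{lem-pieces}(1).
\item[(b)] At any other regular level, some loop of $S_t\cap C$ which is essential in $S_t$ bounds a c-disk below or above $S_t$. Indeed, take a minimal c-disk $d\subset C$ bounded by such a loop. The loops in its interior are inessential in $S_t$. Remove them by replacing subdisks of $d$ with pushed-off innermost c-disks of $S_t$. By parity the result is still a c-disk. We label the level $-$ or $+$ according to the side on which it lies.
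\item[(c)] The curves of intersection just before and just after a singular level can be made disjoint in $S$. This is because the part of $S_t$ on a given side of $C$ changes only by gaining or losing a handle or a puncture.
\end{itemize}
Since $C$ meets both tripods, levels near $-1$ can be labelled $-$ and levels near $1$ can be labelled $+$. By (c) and Lemma~\ref{lem-strong}, the label cannot change at a singular level. Hence there is a clean level, and we apply (a). The remaining loops are essential in $C$, so they bound no c-disks in $S$. At least one remains, because $C$ does not lie in $B_\pm$.
\end{proof}

\begin{proposition}\label{prop-normal}
We can isotope $S$, and name its sides $B_\pm$ and the tangles $\{T,T'\}=\{T_1,T_2\}$, so that $\mathcal D=S\cap T$ satisfies the hypotheses of Lemma~\ref{lem-vertical} and one of the following holds. Here $W_\pm=B_\pm\cap T'$, and $N(\cdot)$ denotes a regular neighborhood in $T'$.
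\begin{itemize}
\item[\rm(I)] $S$ cuts $C$ into two twice-punctured disks $E_\pm\subset B_\pm$, and $W_\pm=N(E_\pm\cup\gamma_\pm)$ for arcs $\gamma_\pm$ from $E_\pm$ to $L$.
\item[\rm(II)] $S$ cuts $C$ into two twice-punctured disks $E_1,E_2\subset B_+$ and an annulus $A\subset B_-$. Moreover $W_+=N(E_1\cup e\cup E_2)$ for a string $e$ of $T'$ joining $E_1$ to $E_2$, and $W_-=N(A\cup\gamma)$ for an arc $\gamma$ from $A$ to $L$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $S$ as in Lemma~\ref{lem-sweep} with $|S\cap C|$ minimal. The loops cut $C$ into two twice-punctured disks, which we call \emph{caps}, and some unpunctured annuli. These pieces are injective, and by minimality none is parallel into $S$. By Lemma~\ref{lem-pieces}(2), the two boundary loops of an annulus are not parallel in $S$.

By parity each loop $c$ bounds a twice-punctured disk $D(c)\subset S$. So the loops fall into $m\le3$ parallelism classes in $S$. Let $Z$ be the closure of $S\setminus\bigcup D(c)$. It has $m$ boundary loops and $6-2m$ punctures. For a cap $E$, the ball $R(E)$ bounded by $E\cup D(\partial E)$ in $B_\pm$ is a rational tangle, and it is not a product.

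\smallskip
\emph{Step 1: a boundary compression on each side.}
Let $B$ be $B_+$ or $B_-$. Choose disjoint unpunctured disks which cut $B$ into elementary balls and meet $C$ in as few curves as possible. They do meet $C$, because an elementary ball contains no injective cap or annulus. By the usual surgeries along innermost loops and outermost arcs of $C\cap B$, all curves of intersection are essential arcs in $C\cap B$. An arc outermost in the disks cuts off an unpunctured disk $\Delta$. Its boundary consists of an essential arc in a piece $F$ of $C\cap B$ and an arc $a$ in $S$, and $\Delta$ meets $C$ nowhere else.

We claim that $a\subset Z$. If $F$ is an annulus, this holds because $a$ joins non-parallel loops. Let $F$ be a cap with boundary $c$. Then $\Delta$ separates the two punctures of $F$. By parity,
\begin{quote}
$(*)$\quad $a$ cuts the disk of $S$ which is bounded by $c$ and contains $a$ into two parts, each with an odd number of punctures.
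\end{quote}
If $a\subset D(c)$, then $\Delta$ cuts $R(F)$ into two elementary balls and $R(F)$ is a product, which is false. By $(*)$, $a$ does not lie in an unpunctured annulus between parallel loops. This proves the claim.

\smallskip
\emph{Step 2: there are at most two loops.}
Suppose $m=3$, so that $Z$ is an unpunctured pair of pants. By $(*)$, $F$ is an annulus. Compressing it along $\Delta$ gives an unpunctured disk bounded by the third loop of $\partial Z$. This is impossible, since that loop is essential in $C$.

If $m=1$, there are no annuli, so there is just one loop.

Suppose $m=2$. If $F$ is an annulus, then $\partial F=\partial Z$. This cannot happen on both sides of $S$, since $C$ contains no torus. So on one side $B$ the piece $F$ is a cap with $\partial F\subset\partial Z$. It separates, in $B$, the other loops of its class from the loops of the other class. Hence $B$ contains no annulus of $C$. The pieces of $C$ lie alternately in $B_+$ and $B_-$, so there are exactly two loops.

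Let $T'$ be the tangle containing $Z$. By Lemma~\ref{lem-pieces}(1), the disks $D(c)$ cut $T$ into rational tangles. The outer ones are the tangles $R(E)$, so they are not products.

\smallskip
\emph{Step 3: the shape of $W_\pm$.}
Suppose there is one loop. By $(*)$ and Lemma~\ref{lem-pieces}(1), $\Delta$ cuts $W_\pm$ into an elementary ball and a rational tangle. The latter has a disk which separates its strings and misses the once-punctured disk formed by $\Delta$ and half of $E_\pm$. This disk splits $W_\pm$ into $E_\pm\times I$ and an elementary ball containing one arc. This is (I).

Suppose there are two loops, and let $B_-$ be the side containing the annulus $A$. There $\Delta$ meets $A$ in a spanning arc and cuts $W_-$ into a ball with two punctures. This ball is elementary, so $W_-=N(A\cup\gamma)$.

In $B_+$ we may assume $F=E_1$. Then $\Delta$ cuts $W_+$ into an elementary ball and a rational tangle $W'$ with $E_2\subset\partial W'$. The ball $W'\cup R(E_2)$ is cut from $B_+$ by the once-punctured disk formed by $\Delta$ and half of $E_1$, so it too is rational. Since $R(E_2)$ is not a product, Lemma~\ref{lem-rank} gives $W'\cong E_2\times I$. One string $e$ of $W'$ therefore runs from $E_1$ to $E_2$, and $W_+=N(E_1\cup e\cup E_2)$. This is (II).
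\end{proof}

\section{Proof of Theorem \ref{thm-list}}\label{sec-list}

We will recognize the spheres $S(e)$ by means of the following remark.

\begin{remark}\label{rmk-glue}
If two rational tangles $R,R'$ meet in a once-punctured disk, their union is a trivial 3-string tangle. It is a regular neighborhood of $R^\circ\cup e\cup R'^\circ$, where $e$ is the arc of $L$ through the puncture. An isotopy of a tangle fixes the punctures of its boundary, and can be tapered to the identity in a collar of the boundary. So balls $R^\circ$ lying in different tangles can be moved independently, and the arc of $L$ joining them is carried along.
\end{remark}

We first check that the listed spheres are 3-bridge spheres. The inner side of any $S(e)$ is trivial by the remark. The outer side of $S_1$ or $S_2$ is a regular neighborhood of the other two marked balls and the arc across $C$ joining them. So these two spheres account for all four arcs across $C$. For $L\in\LL_2$ the same holds for the two closing arcs, since the half twists $1/\alpha_0$ form a braid between the two neighborhoods. The spheres defined by clasp strings are covered by the next lemma.

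\begin{lemma}\label{lem-clasp}
Let $T'$ be clasped, with clasp string $e$. Divide $\partial T'$ into an annulus $A$ around the horizontal loop and two disks $E_1,E_2$. Then the closure of $T'\setminus N(E_1\cup e\cup E_2)$ is $N(A\cup\gamma)$ for an arc $\gamma$ from $A$ to $L$.
\end{lemma}

\begin{proof}
We may assume $T'=1/2+r'$ with $r'=-n/(2n+1)$. In the summand $1/2$, the string $e$ and the western arc of $\partial T'$ joining its endpoints bound a disk $\Omega$, whose interior has one puncture. Let $\gamma\subset\Omega$ join $A$ to this puncture. Shrink $A$ slightly, and let $\Pi$ be the region between thin neighborhoods of $E_1\cup e\cup E_2$ and of $A\cup\gamma$. We must show that $\Pi$ is a product between their frontiers.

The disk $\Omega$ meets $\Pi$ in a rectangle, which cuts each frontier into a twice-punctured disk. Let $\Pi'$ be $\Pi$ cut along this rectangle. Removing a neighborhood of $\Omega$ from the summand $1/2$ leaves only two parallel strings leading into $r'$. So $\Pi'$ is a copy of the rational tangle $r'$. The loop on $\partial\Pi'$ between the two frontier disks has a slope $\sigma$ which does not depend on $r'$.

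To find $\sigma$, replace $r'$ by $\sigma$. The loop then bounds an unpunctured disk in $\Pi'$. Take the part of $\Pi'$ on the $e$ side of this disk, together with $N(E_1\cup e\cup E_2)$ and neighborhoods of the two closing arcs attached along $E_1,E_2$. This is a ball which splits the numerator closure of $1/2+\sigma$. The determinant of that link thus vanishes, so $\sigma=-1/2$. This slope has distance one from $-n/(2n+1)$. Hence $\Pi'$ is a product, and so is $\Pi$.
\end{proof}

Let $T$ be the tangle complementary to $T'$. By the lemma, the outer side of $S(e)$ is the union along $A$ of $N(A\cup\gamma)$ and the middle part of $T$. This middle part is the summand $r_2$ if $L\in\LL_3$, and a thickening of the disk between the two summands if $L\in\LL_1$. So the outer side is a boundary sum of a rational tangle and a trivial arc, and is trivial.

Now let $S$ be any 3-bridge sphere, placed as in Proposition~\ref{prop-normal}. By Lemma~\ref{lem-vertical}, $T$ is a Montesinos tangle, and a loop $c$ of $S\cap C$ is vertical for $T$ and horizontal for $T'$. In particular $T=T_1$ if $L\in\LL_2$.

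In both (I) and (II), $\wt W_+$ is a genus-2 handlebody, and $\wt T'$ is obtained from it by attaching one 2-handle, with cocore $\wt\gamma_-$ or $\wt\gamma$. So $\pi_1(\wt T')$ has rank at most two. Hence $T=T_1$ also if $L\in\LL_3$, and the last assertion of Lemma~\ref{lem-vertical} then excludes (I).

\medskip\noindent\textbf{Case 1.} $S$ satisfies (II).

Each $\wt W_\pm$ is a neighborhood of two annuli in $\partial\wt T'$ and an arc joining them. Fill $\wt T'$ with a solid torus whose meridian is $\tilde c$, and let $K$ be its core. The filling attaches a 2-handle along each of the four annuli. This turns each $\wt W_\pm$ into a ball meeting $K$ in a trivial 2-string tangle. So $\wt T'$ is the exterior of a 2-bridge knot $K\subset S^3$.

Schubert \cite{S} proved that a 2-bridge knot is not a satellite, and that the $(p,q)$ torus knot has bridge number $\min(|p|,|q|)$. By the first result and the essential torus $\partial\wt Y$, we have $L\notin\LL_2$. So $T'=\beta/\alpha+\beta'/\alpha'$. The meridian $\tilde c$ meets a fiber once, so $K$ is a regular fiber of a Seifert fibration of $S^3$, that is, an $(\alpha,\alpha')$ torus knot up to signs. By the second result we may assume $\alpha=2$. Since $H_1(S^3)=0$, (\ref{eq-pres}) gives $|\alpha\beta'+\alpha'\beta|=1$. These two conditions say that $T'$ is clasped.

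The exterior of $e$ in the ball $T'$ is homeomorphic to the solid torus $W_-$, so $e$ is unknotted. The string of $T'$ other than the clasp string is knotted: it closes up to the denominator closure of $\beta'/\alpha'$, whose determinant is $\alpha'>1$. Hence $e$ is the clasp string.

Finally, $B_+$ is a regular neighborhood of $R(E_1)\cup e\cup R(E_2)$. By Lemma~\ref{lem-vertical} and Remark~\ref{rmk-glue}, we can move $R(E_1)^\circ$ and $R(E_2)^\circ$ onto the first and last marked balls of $T$. So $S$ is isotopic to $S_3$ or $S_4$ if $L\in\LL_1$, and to $S_0$ if $L\in\LL_3$.

\medskip\noindent\textbf{Case 2.} $S$ satisfies (I).

Here $L\in\LL_1\cup\LL_2$. The following lemma, proved in the next section, completes the proof of Theorem~\ref{thm-list}.

\begin{lemma}\label{lem-one}
If $S$ satisfies {\rm(I)}, then it is isotopic to $S_1$ or $S_2$ when $L\in\LL_1$, and to $S_0$ when $L\in\LL_2$.
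\end{lemma}

\section{Proof of Lemma \ref{lem-one}}\label{sec-one}

Put $R=R(E_+)=B_+\cap T$ and $Z=S\cap T'$. By Lemma~\ref{lem-vertical}, $R$ is isotopic in $T$ to a summand. Write $T'=X+Y$. For $L\in\LL_1$ these are the two rational summands, and for $L\in\LL_2$ we have $X=1/\alpha_0$ and $Y=(r_2+r_2')^\perp$. Let $Q=X\cap Y$. As $c=\partial Z$ is horizontal for $T'$, we may assume that it meets $\partial Q$ in two points.

By (I), $T'$ is swept out by copies $Z_t$ of $Z$, with boundaries parallel to $c$, running from $E_-\cup\gamma_-$ to $E_+\cup\gamma_+$. Complete each $Z_t$ to a bridge sphere $S_t$ by a parallel copy of $S\cap T$. Put $Q$ in general position. At a regular level, $Z_t\cap Q$ consists of one arc $a_t$ and some loops. Let $\nu(t)\in\{0,1,2\}$ be the number of punctures of $Q$ on the side of $a_t$ adjacent to $E_-$.

Define clean levels as in Lemma~\ref{lem-sweep}, with $Q$ in place of $C$. Observations (a), (b) and (c) hold with the same proofs, and the isotopy in (a) does not move $a_t$.

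\medskip\noindent\textbf{Case (i).} Some clean level has $\nu(t)=1$.

All loops at this level are inessential in $Q$. So we may assume that $Z\cap Q$ is a single arc separating the punctures of $Q$. It cuts $Z$ into disks $Z_X\subset X$ and $Z_Y\subset Y$. Their boundaries have integer slopes on $\partial X$ and $\partial Y$, so each disk has an even number of punctures. Neither is unpunctured, because neither $X$ nor $Y$ is a rational tangle of integer slope. So each has two punctures.

By Lemma~\ref{lem-pieces}(1), the four balls $X_\pm=X\cap W_\pm$ and $Y_\pm=Y\cap W_\pm$ are rational tangles. The trivial tangle $B_\pm$ has the three ends $R(E_\pm)$, $X_\pm$ and $Y_\pm$, and the first is not a product. By Lemma~\ref{lem-rank}, one of $X_+,Y_+$ is a product, and so is one of $X_-,Y_-$.

Let $L\in\LL_1$. By Lemma~\ref{lem-rank}, one of $X_+,X_-$ and one of $Y_+,Y_-$ are also products. Exchanging the names $X$ and $Y$ if necessary, we find that $Y_+$ and $X_-$ are products. Since $Y_+$ is a product, $B_+$ is isotopic to $R\cup X_+$. Since $X_-$ is a product, $X_+^\circ$ is isotopic in $X$ to the marked ball $X^\circ$. By Remark~\ref{rmk-glue}, $S$ is isotopic to $S_1$ or $S_2$.

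Let $L\in\LL_2$. As $Y$ is not rational, neither $Y_+$ nor $Y_-$ is a product. So $X_+$ is a product, and $B_+$ is isotopic to $R\cup Y_+$. By Lemma~\ref{lem-vertical} applied to $Z_Y$, the ball $Y_+^\circ$ is isotopic in $Y$ to a marked ball. The puncture of $R\cap Y_+$ lies on a closing arc, so $S$ is isotopic to $S_0$.

\medskip\noindent\textbf{Case (ii).} No clean level has $\nu(t)=1$.

Consider a clean level with $\nu(t)=0$. After we remove inessential loops, $a_t$ cuts from $Q$ an unpunctured disk $\Delta_-\subset W_-$, whose boundary separates the punctures of $E_-$. By parity, $a_t$ cuts $Z$ into disks with one and three punctures. The boundary of the latter is essential in $S$. It bounds a c-disk in $B_-$, formed by $\Delta_-$ and half of $E_-$. We label such a level $-$. Likewise a clean level with $\nu(t)=2$ gives a disk $\Delta_+\subset W_+$, and we label it $+$. The other regular levels are labelled by (b).

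Levels near $-1$ can be labelled $-$, whether or not $\gamma_-$ meets $Q$. Similarly, levels near $1$ can be labelled $+$. So the label changes from $-$ to $+$ at some singular level. If one of the two adjacent levels were not clean, its loop would lie in the interior of $Z$. By (c), it could be made disjoint from the loop which gives the opposite label, contrary to Lemma~\ref{lem-strong}. Hence both levels are clean, and by (c) we may assume that the arcs $\Delta_-\cap Z$ and $\Delta_+\cap Z$ are disjoint.

Let $Z_0$ be the part of $Z$ between these arcs. It has zero or two punctures. The boundary of the disk $Q'=\Delta_-\cup Z_0\cup\Delta_+$ is essential in $C$, so $Z_0$ has two. Each of the two outer parts of $Z$ therefore has one.

The disk $\Delta_\pm$ cuts $W_\pm$ into an elementary ball $W^0_\pm$ and a rational tangle $W'_\pm$. The two sides of $Q'$ in $T'$ are $W'_+\cup W^0_-$ and $W'_-\cup W^0_+$. Each is a rational tangle with an elementary ball attached along a once-punctured disk, and so is rational. Neither is a product, since $T'$ is not rational. Lemma~\ref{lem-vertical} now shows that $L\in\LL_1$, and that $(W'_+)^\circ$ is isotopic in $T'$ to a marked ball. Since $W^0_+$ is elementary, $B_+$ is isotopic to $R\cup W'_+$. By Remark~\ref{rmk-glue}, $S$ is isotopic to $S_1$ or $S_2$. \qed

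\section{Distinguishing the 3-bridge spheres}\label{sec-dist}

In this section we prove Theorem~\ref{thm-dist}. Let $L\in\LL_1$. Then $\pi_1(M)=G_1*_HG_2$, where $G_k=\pi_1(\wt T_k)$ and $H=\pi_1(\wt C)$. The fibers $h_k\in G_k$ form a basis of $H$.

For a side $B$ of a 3-bridge sphere, let $\kappa(B)\in\pi_1(M)$ be the image of the commutator of a free basis of $\pi_1(\wt B)$. By Nielsen's theorem on automorphisms of the free group of rank two, $\kappa(B)$ is well defined up to conjugation and inversion. Isotopies lift to $M$, so the unordered pair $\{\kappa(B_+),\kappa(B_-)\}$ is an isotopy invariant of the sphere.

We use the conjugacy theorem for amalgamated products \cite[Theorem~4.6]{MKS} in the following form. A cyclically reduced word of length at least two is not conjugate into a factor. Two such words are conjugate only if they differ by a cyclic permutation followed by conjugation by an element of $H$. An element of one factor which is not conjugate within that factor into $H$ is not conjugate into the other factor.

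Fix $k$, and write $T_k=r+r'$ with denominators $\alpha,\alpha'$. Let $s_k$ be the number $r+r'$. Denote the generators (\ref{eq-pres}) of $G_k$ by $x,y,h_k$, so that $xy=h_{3-k}^{\pm1}$. We use the quotient
$$\overline G_k=G_k/\langle h_k\rangle=\langle x\rangle*\langle y\rangle\cong\Z_\alpha*\Z_{\alpha'}$$
and the homomorphism $\varphi_k\colon G_k\to\Q$ given by $h_k\mapsto1$, $x\mapsto-r$, $y\mapsto-r'$. Let $u$ and $v$ be any generators of the infinite cyclic groups $\langle x,h_k\rangle$ and $\langle y,h_k\rangle$. They do not lie in $H$, and $\varphi_k(u)=\pm1/\alpha$, $\varphi_k(v)=\pm1/\alpha'$.

\begin{lemma}\label{lem-alg}
\begin{itemize}
\item[\rm(1)] Let $g\in G_k\setminus H$ and $\eta\in H\setminus\langle h_k\rangle$. Then $g^{-1}\eta g\ne\eta$. If $g^{-1}\eta g\in H$, then $\alpha=\alpha'=2$.
\item[\rm(2)] If $u(xy)^N$ is conjugate in $G_k$ to $v$ for some integer $N$, then $T_k$ is pretzel.
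\end{itemize}
\end{lemma}

\begin{proof}
(1) The image of $\eta$ in $\overline G_k$ is $(xy)^m$ with $m\ne0$, and its centralizer is $\langle xy\rangle$. So $g$ does not centralize it. The only other power of $xy$ of the same length is $(xy)^{-m}$, which is conjugate to $(xy)^m$ only if $x^2=y^2=1$.

(2) Inverting $u$ and $v$ if necessary, assume $N\ge0$. Let $x^j\ne1$ be the image of $u$ in $\overline G_k$. Then $x^j(xy)^N$ is conjugate into $\langle y\rangle$. So $N\ge1$ and $x^{j+1}=1$, and thus $\varphi_k(u)\equiv r\pmod\Z$. We also have
$$\varphi_k(u)-Ns_k=\varphi_k(v).$$
If $N=1$, these two relations say that $(r,r')\sim(\varphi_k(u),-\varphi_k(v))$. If $N\ge2$, then $y(xy)^{N-1}$ can be conjugate into $\langle y\rangle$ only if $y^2=x^2=1$. In that case $s_k$ is an integer with $|Ns_k|\le1$. So $s_k=0$ and $(r,r')\sim(1/2,-1/2)$.
\end{proof}

\begin{lemma}\label{lem-kappa}
For both sides of $S_1$ and of $S_2$, $\kappa$ is a cyclically reduced word of length $4$. For the inner sides of $S_3$ and $S_4$, it is a cyclically reduced word of length $8$. For the outer side of $S_3$ it is conjugate into $G_1$ but not into $G_2$, and for the outer side of $S_4$ the reverse holds.
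\end{lemma}

\begin{proof}
A side of $S_1$ or $S_2$ lifts to two solid tori joined across $\wt C$. Their cores give a basis $g_1,g_2$, where $g_k$ is an $H$-conjugate of a generator $u$ or $v$ in $G_k$. So $[g_1,g_2]$ has length $4$.

By symmetry it remains to consider $S_3$. Its inner side gives a basis $g,\,wg'w^{-1}$ with $g,g'\in G_2\setminus H$ and $w\in G_1$. These two elements generate $\pi_1(M)$, so $w\notin H$. Their commutator has length $8$.

The outer side lifts to a thickened annulus in $\wt T_2$ with core $h_2$, together with a 1-handle along the arc $\wt\gamma$ of Lemma~\ref{lem-clasp}. This gives a basis $h_2,\,wg$ with $g\in G_2$, where $w\in G_1$ is $\wt\gamma$ closed up by an arc in $\wt C$. Since $h_2$ is central in $G_2$, we get $\kappa=[h_2,w]\in G_1$.

Now $\wt\gamma$ is a spanning arc of the M\"obius band $\wt\Omega$, whose boundary is a fiber. Closing it along $\partial\wt\Omega$ makes $w$ the core of this band, which is a core of the solid torus over the summand $1/2$. We may take this to be the first summand. Up to conjugation and inversion, $\kappa$ then maps to $[xy,x]=xyxy^{-1}$ in $\overline G_1=\Z_2*\Z_{|2n+1|}$. As $y\ne y^{-1}$, this is not conjugate to a power of $xy$. So $\kappa$ is not conjugate in $G_1$ into $H$, and hence is not conjugate into $G_2$.
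\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dist}]
By Lemma~\ref{lem-kappa}, the only two of the spheres which can be isotopic are $S_1$ and $S_2$.

Suppose that one of the tangles, say $T_2$, is pretzel. Draw it as a sum $X+Y$ of two columns of half twists. Let $S$ be the union of a horizontal disk across both columns and the disk between the summands of $T_1$. Let $B_+$ be the side containing the summand $R=r_1$. In the notation of Section~\ref{sec-one}, all of $X_\pm,Y_\pm$ are products. So $B_+$ is isotopic both to $R\cup X_+$ and to $R\cup Y_+$. Hence $S$ is isotopic to both $S_1$ and $S_2$.

Conversely, suppose that $S_1$ and $S_2$ are isotopic. Then a side of $S_1$ and a side of $S_2$ have the same invariant $\kappa$. These sides contain different marked balls in one of the tangles, say in $T_1$. Let $g_1,g_2$ and $a,b$ be their bases from Lemma~\ref{lem-kappa}, named so that $g_1$ and $a$ are $H$-conjugates of generators $u$ and $v$ in $G_1$, respectively.

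The cyclic permutations of $[a,b]^{\pm1}$ which begin in $G_1$ are the words $[a^{\pm1},b^{\pm1}]$. So, after inverting $a$ or $b$ and conjugating both by an element of $H$, we may assume $[g_1,g_2]=[a,b]$. Comparing the two reduced words letter by letter gives $\eta_1,\eta_2,\eta_3\in H$ with
$$a=g_1\eta_1=\eta_3^{-1}g_1\eta_2,\qquad b=\eta_1^{-1}g_2\eta_2=g_2\eta_3 .$$
Since $H$ is abelian, it follows that
$$\delta:=\eta_2\eta_1^{-1}\eta_3^{-1}=(g_1^{-1}\eta_3g_1)\,\eta_3^{-1}=(g_2^{-1}\eta_1g_2)\,\eta_1^{-1}.$$

If $\delta=1$, then $\eta_1\in\langle h_2\rangle$ by Lemma~\ref{lem-alg}(1). So $a=g_1h_2^N$ for some $N$, and $T_1$ is pretzel by Lemma~\ref{lem-alg}(2).

If $\delta\ne1$, then $\eta_3\notin\langle h_1\rangle$ and $\eta_1\notin\langle h_2\rangle$. By Lemma~\ref{lem-alg}(1) all four denominators are $2$, so $s_1$ and $s_2$ are integers. The element $\delta=h_1^ih_2^j$ is a commutator in both $G_1$ and $G_2$, so both $\varphi_1$ and $\varphi_2$ vanish on it. This gives $i=\pm js_1$ and $j=\pm is_2$, and hence $|s_1s_2|=1$. Therefore $(r_1,r_1')\sim(1/2,1/2)$ or $(-1/2,-1/2)$, and again $T_1$ is pretzel.
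\end{proof}

\end{document}
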